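\documentclass[amsfonts,amssymb,amsmath,onecolumn]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\LN}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal time for universal quantum interferometry with Bose condensed atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Bose-Josephson junction can prepare a NOON state and read it out at the Heisenberg limit. We determine how long the same junction needs for an arbitrary probe state and an arbitrary readout. For $N$ atoms with nonlinearity $\chi$ and fast linear controls, we prove that any $r$ orthonormal states can be steered to any $r$ orthonormal targets, with error $\epsilon$, in a time of order $r\ln(1/\epsilon)/(\chi\ln^3N)$. For $1/N\le\epsilon\le1/16$, all but an exponentially small fraction of the targets require this time, up to a constant factor. Thus, at fixed accuracy and large $N$, every two-mode state can be prepared in a vanishing fraction of the time $\pi/(2\chi)$ in which free twisting produces a cat state. The two bounds meet because the controls can write of order $\ln^3N$ useful bits in one mean-field time $1/(\chi N)$, and no more.
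\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The precision of an atom interferometer depends on the state that enters it and on the basis in which its output is read. With Bose condensed atoms, collisions allow both to be non-classical. The review of Lee \emph{et al.}~\cite{Review} ends with an adiabatic Mach-Zehnder scheme~\cite{Lee}, in which a Bose-Josephson junction (BJJ) prepares a NOON state and reads it out with sensitivity $1/N$. That scheme supplies one probe and one readout. Other probes are needed when the phase is unknown over a wide range~\cite{Buzek} or when particles are lost~\cite{Dorner}.

Here we extend the scheme to all probes and all readout bases, using the same two controls, and we find the order of the required time with no logarithmic gap. Section~II states the result and proves the speed limit. Section~III constructs scramblers and phase masks from the atom-atom interaction. Section~IV combines them into a protocol that attains the limit, and Section~V lists open problems.

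\subsection{Control times of a quantized junction}

\noindent A quantized BJJ is a large spin with one-axis twisting~\cite{KU} of strength $\chi$. Free twisting gives a cat state at time $\pi/(2\chi)$~\cite{MS}. Twisting and rotations together are universal~\cite{Stockton,Gutman,Heib}, and the time they need was suggested as a cost of entangled states in Ref.~\cite{Stockton}. Gutman \emph{et al.}~\cite{Gutman} synthesize arbitrary unitaries with $O(N^4)$ operations at fixed Trotter number. Bond \emph{et al.}~\cite{Bond} give a parameter count and numerical evidence that $2N/3$ twists prepare any state. Twisting angles of order one, as in their examples, would add up to a time of order $N/\chi$.

Special targets are much easier. With all-to-all couplings of strength $\chi$, GHZ encoding takes a time of order $\ln N/(\chi N)$~\cite{Yin,Shou}. General lower bounds are known for unbounded controls~\cite{LeeArenz} and for band-limited ones~\cite{Lloyd}. Control times that vanish with the dimension have been found for generic systems with a rapidly growing spectrum~\cite{Chambrion}. None of these results fixes the time for a general target of a BJJ.

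\subsection{Information written by nonlinear dynamics}

\noindent In one mean-field time $1/(\chi N)$, the interaction reaches multipoles of rank up to about $\ln N$. There are about $\ln^2N$ of them, and each matters to about $\ln N$ binary digits. A target consisting of $r$ states carries about $rN\ln(1/\epsilon)$ bits. The ratio of these two counts gives the speed limit. It is a version of the entropy estimate for analytic functions~\cite{KT}, which has served before as an obstruction to control~\cite{Shirikyan}.

The main work is to show that a constant fraction of these bits can be put to use. We descend toward the target along pseudorandom directions, as in Ref.~\cite{Magann}, but we select each direction from a large dictionary, as in sparse regression coding~\cite{SPARC}. The new ingredient is a dictionary that the junction can address at the full rate of $\ln^3N$ bits per mean-field time. We also need random twists to form unitary designs quickly. Their scrambling has been studied numerically and in a Brownian model~\cite{Sieberer,Butterfly}, and we prove the required bound below.

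\section{Universal interferometry via a quantized junction}

\noindent In this section we define the control problem and state the main theorem. We then apply it to interferometry and prove its lower bound.

\subsection{Model and optimal time}

\noindent Set $\hbar=1$, $j=N/2$, $d=N+1$ and $\LN=\ln N$. We use the giant-spin Hamiltonian of Ref.~\cite{Review},
\begin{equation}
H(t)=-B_x(t)S_x-B_z(t)S_z+DS_z^2,\qquad |D|=\chi .
\label{H}
\end{equation}
The nonlinearity is fixed. The coupling $B_x\ge0$ and the bias $B_z$ are piecewise constant, with no bound on their size.

Let $X$ and $Y$ be $d\times r$ matrices with orthonormal columns. A propagator $U$ \emph{steers $X$ to $Y$ with error $\epsilon$} if
\begin{equation}
1-r^{-2}\,|\tr(Y^\dagger UX)|^2\le\epsilon .
\label{err}
\end{equation}
For $r=1$ the left side is the state infidelity, and for $r=d$ it is the process infidelity. Let $T(X,Y;\epsilon)$ be the infimum of the durations of such evolutions.

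\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants $c,C,N_0>0$ such that, for $N\ge N_0$ and $1\le r\le N+1$, the following hold.}

\emph{(a) For all $X$, $Y$ and $0<\epsilon\le1/2$,}
\begin{equation}
T(X,Y;\epsilon)\le C\,\frac{r\ln(1/\epsilon)}{\chi\ln^3N}.
\end{equation}

\emph{(b) For every $X$ and $1/N\le\epsilon\le1/16$, all $Y$ outside a set of Haar measure at most $\epsilon^{rN/40}$ satisfy}
\begin{equation}
T(X,Y;\epsilon)\ge c\,\frac{r\ln(1/\epsilon)}{\chi\ln^3N}.
\end{equation}
\emph{This remains true if all three field components and any time-dependent $|D(t)|\le\chi$ are allowed.}
\medskip

Below, $c$ and $C$ denote absolute constants that may change from line to line. We take $N$ large, and all $o(1)$ terms are uniform in $r$, $\epsilon$ and the targets. The operator norm is $\|\cdot\|$ and the Hilbert-Schmidt norm is $\|\cdot\|_\HS$.

It is convenient to work with sequences of rotations and twists
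\begin{equation}
U_{\mathbf e}(s)=\exp[-is(\mathbf e\cdot\mathbf S)^2/j],
\end{equation}
where $\mathbf e$ is a unit vector. The \emph{cost} of a sequence is the sum of its $|s|$. Rotations and global phases are free. Short strong pulses in Eq.~(\ref{H}) approximate any rotation, and free evolution gives twists of one sign. The other sign follows from $S_x^2+S_y^2=j(j+1)-S_z^2$ by Trotter's formula, in twice the time. A sequence of cost $\tau$ can therefore be approximated arbitrarily well in any time greater than $2\tau/(\chi j)$.

\subsection{Arbitrary probes and readouts}

\noindent Consider an ideal interferometer that prepares a state $\psi$, applies $e^{-i\phi S_z}$, applies a unitary $G$, and counts the atoms in each mode. Choose $0<\eta\le1/2$. Part (a) with $r=1$ and $\epsilon=\eta^2/4$ prepares $\psi$ within trace distance $\eta/2$. With $r=d$ and $\epsilon=\eta^2/(8d)$, it gives a unitary with $\|U-e^{i\alpha}G\|_\HS^2\le2d\epsilon=\eta^2/4$ for some $\alpha$. Any twisting during the interrogation commutes with the signal and can be compensated in $G$.

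Hence the junction reproduces the counting statistics within total variation distance $\eta$, for all $\phi$ at once, with
\begin{equation}
T_{\rm probe}\le C\,\frac{\ln(1/\eta)}{\chi\ln^3N},\qquad
T_{\rm readout}\le C\,\frac{N\ln(N/\eta)}{\chi\ln^3N}.
\end{equation}
For example, $\eta=N^{-3}$ preserves the error $\pi/N$ of the optimal interferometer for a completely unknown phase~\cite{Buzek}. The NOON signal, by contrast, repeats with period $2\pi/N$. These bounds hold for every probe and readout. They do not shorten the dedicated protocols for the NOON state itself.

\subsection{Speed limit}

\noindent We prove part (b). Put $\tau=\chi jT$ and suppose $\tau\le N^2$. In the frame that follows the linear terms, the Hamiltonian in the variable $s=\chi jt$ is $\gamma(s)(\mathbf e(s)\cdot\mathbf S)^2/j$ with $|\gamma|\le1$. The propagator is thus a rotation times at most $4\tau+1$ evolutions of this kind, each of length at most $1/4$.

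(1) \textsl{Counting short evolutions.} -- Let $U$ be one of them. On $N$ qubits, $(\mathbf e\cdot\mathbf S)^2/j$ equals a constant plus $N^{-1}\sum_{a<b}\sigma^a_{\mathbf e}\sigma^b_{\mathbf e}$. An operator on $h$ qubits fails to commute with at most $hN$ of these terms. A $p$-fold nested commutator with $S_\mu/j$, $\mu=x,y,z$, therefore has norm at most $2^pp!$. So the $p$th term in the Dyson series of $U^\dagger(S_\mu/j)U$ has norm at most $2^{-p}$. It is also a polynomial of degree at most $p+1$ in $\mathbf S$.

Hermitian polynomials of this degree are combinations of multipoles of rank at most $p+1$, so they form a real space of dimension at most $(p+2)^2$. Its ball of radius $2$ can be covered by $(1+2^{p+2})^{(p+2)^2}$ balls of radius $2^{-p}$. The short evolutions thus fall into $e^{Cp^3}$ classes such that, for $U,U'$ in one class, $W=U'U^\dagger$ obeys $\|[S_\mu,W]\|\le4j2^{-p}$.

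On multipoles of rank $\ell$, the map $\sum_\mu[S_\mu,[S_\mu,\cdot\,]]$ equals $\ell(\ell+1)$. This gives
\begin{equation}
2\,\|W-d^{-1}\tr W\|_\HS^2\le\sum_\mu\|[S_\mu,W]\|_\HS^2 ,
\end{equation}
so $W$ lies within $CN^{3/2}2^{-p}$ of a phase. Take $p=\lceil C\LN\rceil$, and use a net of $N^{C}$ elements for the rotation. Every propagator of duration at most $T$ is then, up to a phase, within $2/N\le\sqrt\epsilon$ of a member of a list of size $\exp[C(\tau+1)\LN^3]$.

(2) \textsl{Counting targets.} -- The square root of the left side of Eq.~(\ref{err}) is the trace distance between the unit vectors $UX/\sqrt r$ and $Y/\sqrt r$. A reachable $Y$ therefore has error at most $4\epsilon$ from $U_0X$ for some listed $U_0$.

By the Cauchy-Schwarz and Markov inequalities, at least $\lceil r/2\rceil$ columns of $Y$ then have fidelity at least $1-8\epsilon$ with the corresponding columns of $U_0X$. Fix such a set of columns and reveal them one at a time for Haar-random $Y$. Each is uniform on the unit sphere of a complex space of dimension at least $N/2+1$, so it meets the condition with probability at most $(8\epsilon)^{N/2}$. Each $U_0$ thus accounts for measure at most $2^r(8\epsilon)^{rN/4}\le\epsilon^{rN/20}$.

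For $\tau=crN\ln(1/\epsilon)/\LN^3$ with $c$ small, we have $\tau\le N^2$ and the list has at most $\epsilon^{-rN/40}$ members. This proves part (b).

\section{Scramblers and phase masks}

\noindent In this section we construct two tools. We first show that random twists imitate Haar-random unitaries at polylogarithmic cost. We then synthesize polynomials on the Bloch sphere at constant cost, and use them to build a large family of nearly orthogonal phase masks.

\subsection{Scrambling by random twists}

\noindent\textbf{Lemma 1.} \emph{For every integer $t\ge2$ there is a random sequence $V$ of cost at most $Ct^3\LN^5$ with the following property. Every monomial in $t'\le t$ entries of $V$ and $t'$ entries of $\bar V$ has its mean within $d^{-20t}$ of the Haar value.}
\medskip

(1) \textsl{Second moments.} -- Let $I$ be the average of $R\otimes R\otimes\bar R\otimes\bar R$ over uniformly random rotations $R$. It projects onto the rotation-invariant vectors, which are supported on $m_1+m_2=m_3+m_4$. With $a=m_1-m_3$ and $b=m_1-m_4$, this condition gives $m_1^2+m_2^2-m_3^2-m_4^2=2ab$.

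Let $s$ be the difference of two independent uniform variables on $[0,s_0]$. On this support, the averaged twist $U_z(s)$ multiplies by $w(ab)={\rm sinc}^2(s_0ab/j)$. A sequence of $p$ independent twists, each flanked by random rotations, has moment operator $(IwI)^p$. Moreover,
\begin{equation}
0\le IwI\le IP_{a=0}I+IP_{b=0}I+IwP_{ab\ne0}I ,
\label{three}
\end{equation}
where each $P$ projects onto the indicated basis vectors.

Couple factors 1 and 3 to rank $\ell$, and likewise factors 2 and 4. There is one invariant vector for each $\ell=0,\dots,N$, and it is an eigenvector of $IP_{a=0}I$ with eigenvalue $1/(2\ell+1)$. The $\ell=0$ vector is one of the two vectors that span the $U(d)$ invariants. The other arises in the same way for $b$. On the orthogonal complement of these two vectors, each of the first two terms in Eq.~(\ref{three}) is therefore at most $1/3$.

We bound the third term by its trace. A diagonal element of $I$ is at most $\frac14\sum_{i=1}^4\E|R_{m_im_i}|^4$. Their sum over $m_1$, at fixed $a$ and $b$, is at most
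\begin{equation}
t_0=\sum_m\E|R_{mm}|^4
=\sum_{m,F}(2F+1)\begin{pmatrix}j&j&F\\m&m&-2m\end{pmatrix}^4 .
\end{equation}
Regge's symmetry and the closed form for $3j$ symbols with zero projections~\cite{Regge,VMK} give
\begin{equation}
\begin{pmatrix}j&j&F\\m&m&-2m\end{pmatrix}^2
=\begin{pmatrix}j+m&j-m&F\\0&0&0\end{pmatrix}^2
=\frac{\gamma_u\gamma_v\gamma_{v'}}{(2g+1)\gamma_g}.
\end{equation}
Here $\gamma_u=4^{-u}\binom{2u}{u}$, $g=j+F/2$, $u=g-j-m$, $v=g-j+m$ and $v'=g-F$. The symbol vanishes unless $u,v,v'$ are non-negative integers. Now $F=u+v$, $u+v+2v'=N$ and $g\ge N/2$, while $\gamma_u$ is comparable to $(u+1)^{-1/2}$. Hence
\begin{equation}
t_0\le\frac CN\sum_{u+v+2v'=N}\frac{u+v+1}{(u+1)(v+1)(v'+1)}\le\frac{C\LN^2}{N}.
\end{equation}
Since $w\le\min\{1,(j/s_0ab)^2\}$, its sum over $0<|a|,|b|\le N$ is at most $CN\LN/s_0$. The third term is thus at most $C\LN^3/s_0$, which is below $1/12$ for a suitable $s_0$ of order $\LN^3$. So $IwI\le3/4$ on the complement. After $C\LN$ twists we obtain a sequence $V_0$ of cost $C\LN^4$ whose moment operator is within $d^{-10}$ of the Haar one.

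(2) \textsl{Higher moments.} -- We adapt a Casimir argument from Ref.~\cite{HLT}. Put $A=V_0^\dagger(S_z/j)V_0$, so that $\|A\|=1$ and $\|A\|_\HS^2\ge d/3$. For traceless Hermitian $M$, step (1) gives $\E[\tr(MA)]^2\ge\|M\|_\HS^2/(6d)$.

Let $\varrho$ be the Lie algebra representation belonging to $U^{\otimes t'}\otimes\bar U^{\otimes t'}$. Let $e_\alpha$ be an orthonormal basis of traceless Hermitian matrices. On an irreducible component of highest weight $\lambda\ne0$, with $\sum_i\lambda_i=0$,
\begin{equation}
\sum_\alpha\varrho(e_\alpha)^2=\sum_i\lambda_i^2+\sum_{i<i'}(\lambda_i-\lambda_{i'})\ge d-1 .
\label{cas}
\end{equation}
Therefore $\E\varrho(A)^2\ge1/12$ on the complement of the invariant vectors.

The step $e^{\pm iA/(2t)}$, with a random sign, has moment operator $\E\cos[\varrho(A)/(2t)]$. We have $\|\varrho(A)\|\le2t$, and $0\le\cos x\le1-x^2/3$ for $|x|\le1$. The step thus contracts the complement by a factor $1-1/(144t^2)$. A product of $Ct^3\LN$ independent steps proves Lemma~1.

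\subsection{Polynomials from short twists}

\noindent Let $|x\rangle$ be the coherent spin state pointing along the unit vector $x=(x_1,x_2,x_3)$. Integrals over $x$ use the normalized area, so that $d\int|x\rangle\langle x|=1$. We say that $G$ has \emph{symbol} $g$ with error $\eta$ if $\|(G-g(x))|x\rangle\|\le\eta$ for all $x$.

Errors add in sums, and in products of contractions whose symbols have modulus at most one. For Hermitian $G$ and real $g$, the operator $e^{icG}$ has symbol $e^{icg}$ with error $|c|\eta$. For a unit vector $\mathbf u$, the operator $\mathbf u\cdot\mathbf S/j$ has symbol $\mathbf u\cdot x$ with error $j^{-1/2}$. Twists obey the exact identity
\begin{equation}
U_z(s)^\dagger S_+U_z(s)=S_+e^{is(2S_z+1)/j}.
\end{equation}

Let $\Phi_{\mathbf e,s}$ be the map that rotates $x$ about $\mathbf e$ by the angle $2s\,\mathbf e\cdot x$. For $U=U_{\mathbf e_p}(s_p)\cdots U_{\mathbf e_1}(s_1)$, put $\Phi_U=\Phi_{\mathbf e_p,s_p}\circ\cdots\circ\Phi_{\mathbf e_1,s_1}$. Apply the identity and the rules above to one twist at a time. We find that the \emph{kick} $U^\dagger e^{-ic\,\mathbf u\cdot\mathbf S/j}U$ has symbol $e^{-ic\,\mathbf u\cdot\Phi_U(x)}$ with error at most
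\begin{equation}
|c|\,j^{-1/2}\prod_{i=1}^pC(1+|s_i|).
\label{kick}
\end{equation}
The cost of a kick does not depend on $c$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $f$ be a real polynomial on the sphere of degree at most $K\ge1$, with $\|f\|_\infty\le1$. There are kicks with data $(c_\alpha,\mathbf u_\alpha,U_\alpha)$ and a constant $f_0$ such that}
\begin{equation}
\Big\|f-f_0-\sum_\alpha c_\alpha\,\mathbf u_\alpha\cdot\Phi_{U_\alpha}\Big\|_\infty\le e^{-K},\qquad
\sum_\alpha|c_\alpha|\le e^{CK}.
\end{equation}
\emph{Each $U_\alpha$ consists of at most $C\ln(2K)$ twists with $|s|\le1$. In a suitable order, the product of all the kicks costs at most $C$, whatever their amplitudes.}
\medskip

The twists will form a tree with many branches but bounded total length. This choice was suggested by the existence of smooth curves that are not pluripolar~\cite{DF}.

(1) \textsl{Lowering the degree.} -- Let $\kappa\ge2$ and $\kappa'=\lfloor0.995\kappa\rfloor$, and let $\mathbf e$ run over the six vertex axes of an icosahedron. We claim that there is a constant $C_1\ge1600$ with the following property. For integers $p\ge2$ and $0<\delta\le1/C_1$, every complex polynomial $f$ of degree at most $\kappa$, with $\|f\|_\infty\le1$, can be written as
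\begin{equation}
f=\sum_{\mathbf e}\sum_{a=0}^{p-1}g_{\mathbf e,a}\circ\Phi_{\mathbf e,a\delta}+f_{\rm err},
\label{red}
\end{equation}
where $\deg g_{\mathbf e,a}\le\kappa'$ and
\begin{equation}
\sum_{\mathbf e,a}\|g_{\mathbf e,a}\|_\infty\le\Omega:=\delta^{-\kappa}C_1^{p\kappa},\qquad
\|f_{\rm err}\|_\infty\le\Omega\,(C_1\delta)^{p\kappa/200}.
\label{red2}
\end{equation}

Expand $f$ in spherical harmonics. Those of degree at most $\kappa'$ go into a term with $a=0$. For a degree $\ell>\kappa'$, let $\Pi_{\mathbf e}$ project onto the azimuthal numbers $0.01\ell\le|m|\le0.99\ell$ about $\mathbf e$. The function $(m/\ell)^2[1-(m/\ell)^2]$ is at most $1/4$ inside this window and at most $0.02$ outside it.

The icosahedron is a spherical 5-design. The average of this quartic operator over the six axes therefore equals its average over all axes. By Schur's lemma, that average is the scalar
\begin{equation}
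\frac{(\ell^2-1)(2\ell-1)}{15\ell^3}\ge0.075\qquad(\ell\ge2).
\end{equation}
Hence $\frac16\sum_{\mathbf e}\Pi_{\mathbf e}\ge1/5$. Each harmonic $f_\ell$ can thus be written as $\sum_{\mathbf e}\Pi_{\mathbf e}g_\ell$, with the $L^2$ norm of $g_\ell$ no larger than that of $f_\ell$.

Use coordinates with $z$ along $\mathbf e$ and $x_\pm=x_1\pm ix_2$. A normalized spherical harmonic is $x_\pm^{|m|}$ times a polynomial in $z$ whose coefficients have total modulus at most $C^\ell$. At the price of a factor $C^\kappa$, it therefore suffices to treat
\begin{equation}
x_+^mz^h,\qquad \kappa/200\le m\le0.99\kappa,\quad h\le\kappa ,
\end{equation}
since complex conjugation gives the terms with $x_-$.

Put $\mu=\kappa'-\lfloor0.99\kappa\rfloor+1$, so that $\kappa/200\le\mu\le\kappa$, and put $\Delta=2m\delta$. For $u<\mu$, the monomial $x_+^mz^u$ has degree at most $\kappa'$. Its composition with $\Phi_{\mathbf e,a\delta}$ is $x_+^mz^ue^{ia\Delta z}$. We must therefore approximate $z^h$ by the functions $z^ue^{ia\Delta z}$.

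Let $\omega(\zeta)=\prod_{a=0}^{p-1}(\zeta-a\Delta)^\mu$. Note that $\mu\ge4\Delta$. For $|\xi|=2p\Delta$, the residue theorem gives Hermite's formula
\begin{equation}
e^{i\xi z}=\frac{\omega(\xi)}{2\pi i}\left[\oint_{|\zeta|=p\mu}-\sum_{a=0}^{p-1}\oint_{|\zeta-a\Delta|=\Delta/2}\right]
\frac{e^{i\zeta z}\,d\zeta}{\omega(\zeta)(\zeta-\xi)} .
\end{equation}
Here $|\omega(\xi)|\le(3p\Delta)^{p\mu}$. On the large circle, $|\omega(\zeta)|\ge(p\mu/2)^{p\mu}$. For $|z|\le1$ it contributes at most $2(6e\Delta/\mu)^{p\mu}\le2(C\delta)^{p\kappa/200}$.

On the $a$th small circle,
\begin{equation}
|\omega(\zeta)|\ge\big[(\Delta/2)^p\,a!\,(p-1-a)!\big]^\mu\ge(p\Delta/C)^{p\mu}.
\end{equation}
The pole there has order $\mu$. This circle therefore contributes $e^{ia\Delta z}$ times a polynomial in $z$ of degree below $\mu$, bounded by $C^{p\kappa}$ on $[-1,1]$. Finally, Cauchy's formula on $|\xi|=2p\Delta$ extracts $z^h$ from $e^{i\xi z}$. It multiplies both bounds by at most $h!/(2p\Delta)^h\le(50/\delta)^\kappa$. This proves Eqs.~(\ref{red}) and (\ref{red2}).

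(2) \textsl{Iteration.} -- Start from $\kappa_0=K$, and set $\kappa_{i+1}=\lfloor0.995\kappa_i\rfloor$ until the degree is one. At level $i$ choose
\begin{equation}
\lambda_i=\sqrt{K/\kappa_i},\qquad p_i=\lceil P\lambda_i\rceil,\qquad\delta_i=e^{-\Lambda\lambda_i},
\end{equation}
with $P=4\times10^5$ and $\Lambda=2P\ln C_1$. Since $\lambda_i\ge0.995^{-i/2}$, we have $\sum_i1/\lambda_i\le400$ and $\sum_i\kappa_i\lambda_i\le400K$. Consequently
\begin{equation}
\prod_i\Omega_i\le e^{800\Lambda K},\qquad
(C_1\delta_i)^{p_i\kappa_i/200}\le e^{-P\Lambda K/400}=e^{-1000\Lambda K}.
\end{equation}
Composition with a map of the sphere does not increase a supremum norm. Each of the at most $K$ levels thus contributes an error below $e^{-200\Lambda K}$. The real parts of the final polynomials are constants plus linear functions, which give the kicks.

Perform the kicks in depth-first order. Each edge of the tree is then traversed once in each direction. Level $i$ has at most $(6p_i)^{i+1}$ edges, each of cost at most $p_i\delta_i\le1$. As $i\le400\ln\lambda_i$, the total cost is at most
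\begin{equation}
\sum_i2p_i(6p_i)^{i+1}e^{-\Lambda\lambda_i}\le\sum_iC/\lambda_i\le C .
\end{equation}
The depth is at most $200\ln K$. This proves Lemma~2.

\subsection{Phase masks}

\noindent Fix a small absolute constant $c_0\le1/100$, to be restricted once more below, and set
\begin{equation}
k=\lfloor c_0\LN\rfloor,\quad Q=\lceil\LN^6\rceil,\quad q=k^2Q,\quad
\mathcal N=\lceil e^{3q}\rceil,\quad n=\lceil\LN^{24}\rceil .
\end{equation}
Then $q\le\LN^8$ and $Q/k\ge\LN^5$, while $e^k$ exceeds every fixed power of $\LN$.

\medskip\noindent\textbf{Lemma 3.} \emph{There are sequences $W_1,\dots,W_{\mathcal N}$, each of cost at most $CQ/k$, and real functions $\theta_i$ with $|\nabla\theta_i|\le e^{22k}$, such that $W_i$ has symbol $e^{-i\theta_i}$ with error $e^{-k}$ and}
\begin{equation}
\frac1{\mathcal N^2}\sum_{i,i'}\exp\left(2q\left|\int e^{i(\theta_i-\theta_{i'})}\right|\right)=1+o(1).
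\label{orth}
\end{equation}

The choice of a mask thus carries of order $q$ bits at a cost of order $Q/k$, which is a rate of order $k^3$.

(1) \textsl{Implementation.} -- Consider
\begin{equation}
\theta(x)=e^{20k}\,{\rm Re}\sum_{m=k+1}^{2k}\sum_{\nu=1}^{Q}
\left[b_{m\nu}(x_1+ix_2)^me^{i\pi\nu x_3}+b'_{m\nu}(x_2+ix_3)^me^{i\pi\nu x_1}\right].
\label{theta}
\end{equation}
Call $\theta$ \emph{admissible} if all $|b_{m\nu}|,|b'_{m\nu}|\le e^k$. Its gradient and Hessian are then bounded by $e^{22k}$.

For a term with $b_{m\nu}$, let $s$ be the integer nearest to $\pi\nu/(2m)$, and put $\xi=\pi\nu-2ms$. Then $0\le s\le2Q/k$, $|\xi|\le2k$, and
\begin{equation}
x_+^me^{i\pi\nu x_3}=\big(x_+^me^{i\xi x_3}\big)\circ\Phi_{z,s}.
\end{equation}
Replace $e^{i\xi x_3}$ by its Taylor polynomial of degree $40k$, with error at most $e^{-79k}$. The terms sharing a value of $s$ then form a real polynomial of degree at most $42k$, bounded by $e^{22k}$.

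Apply Lemma~2 to this polynomial with $K=42k$, and conjugate the resulting kicks by $U_z(s)$. Take the values of $s$ in increasing order, so that consecutive conjugating twists merge. The total cost is $CQ/k$. Treat the terms with $b'_{m\nu}$ in the same way about the $x$ axis.

The phase so produced differs from $\theta$ by at most $e^{-19k}$. By Eq.~(\ref{kick}), the quantum corrections to the symbol are at most $e^{Ck}\LN^CN^{-1/2}$, with $C$ independent of $c_0$. For small enough $c_0$, the total error is below $e^{-k}$.

(2) \textsl{Orthogonality.} -- Let the coefficients in Eq.~(\ref{theta}) be independent standard complex Gaussians. Let $\vartheta$ be the difference of two independent samples, and let $\alpha$ be the area where $|\nabla\vartheta|\le e^{13k}$.

Write $1=(\Gamma^2+|\nabla\vartheta|^2)/(\Gamma^2+|\nabla\vartheta|^2)$ with $\Gamma=e^{12k}$, and integrate the second part by parts. For admissible samples this gives
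\begin{equation}
\left|\int e^{i\vartheta}\right|\le\int\frac{\Gamma^2}{\Gamma^2+|\nabla\vartheta|^2}
+\int\left|{\rm div}\frac{\nabla\vartheta}{\Gamma^2+|\nabla\vartheta|^2}\right|\le\alpha+Ce^{-2k}.
\label{ibp}
\end{equation}

The bands $x_3^2\le1/2$ and $x_1^2\le1/2$ cover the sphere. Let $\alpha_3$ and $\alpha_1$ be their contributions to $\alpha$. To bound $\alpha_3$, condition on the coefficients $b'$ and use the coordinates $z=x_3$ and the azimuth $\varphi$. Take a grid of $kQ$ nodes, with spacing $2/Q$ in $z$ modulo $2$, spacing $2\pi/k$ in $\varphi$, and an arbitrary offset.

The discrete Fourier transforms in $\nu$ and $m$ are multiples of unitary matrices. In the band, $|x_+|^m\ge2^{-k}$. Hence the values of $\partial_\varphi\vartheta$ at the nodes in the band form a real Gaussian vector with covariance at least $e^{38k}$ times the identity. Call a node \emph{slow} if it lies in the band and $|\partial_\varphi\vartheta|\le e^{13k}$ there. By the bound on the Gaussian density, any $h$ given nodes are all slow with probability at most $e^{-6kh}$.

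Expanding in subsets, the number $N_s$ of slow nodes obeys
\begin{equation}
\E\,e^{4kN_s}\le\E\,(1+e^{4k})^{N_s}\le(1+e^{-2k})^{kQ}=1+o(1).
\end{equation}
Area is uniform in $(z,\varphi)$, and $|\partial_\varphi\vartheta|\le|\nabla\vartheta|$. So $\alpha_3$ is at most the average of $N_s/(kQ)$ over the offset. Jensen's inequality gives $\E e^{4q\alpha_3}\le1+o(1)$, and the same holds for $\alpha_1$. The Cauchy-Schwarz inequality then gives $\E e^{2q\alpha}\le1+o(1)$.

Now draw $\mathcal N$ independent samples. All are admissible except with probability at most $2kQ\,\mathcal N\exp(-e^{2k})=o(1)$. The diagonal terms of Eq.~(\ref{orth}) contribute at most $e^{-q}$. Every term is at least one, so Eq.~(\ref{ibp}) and Markov's inequality give a sample that satisfies Eq.~(\ref{orth}). This proves Lemma~3.

\section{Time-optimal steering}

\noindent In this section we prove part (a). We turn the masks into a dictionary of generators, select from it a block with a large gain, and repeat such blocks until the target is reached.

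\subsection{A dictionary of generators}

\noindent Write $\langle A,A'\rangle=\tr(A^\dagger A')/d$, and let $Z=S_z/\sqrt{j(j+1)/3}$. Then $\langle Z,Z\rangle=1$ and $\|Z\|\le\sqrt3$.

\medskip\noindent\textbf{Lemma 4.} \emph{There are operators $A_{l,i}$, with $l\le n$ and $i\le\mathcal N$, each a conjugate of $Z$ by a sequence of cost at most $CQ/k$, such that}
\begin{equation}
|\langle A_{l,i},A_{l',i'}\rangle|\le Ce^{-k}\quad(l\ne l'),\qquad
\frac1{\mathcal N^2}\sum_{i,i'}e^{2q|\langle A_{l,i},A_{l,i'}\rangle|}=1+o(1).
\label{dict}
\end{equation}

Draw independent $V_1,\dots,V_n$ from Lemma~1 with $t=4$. Put $A_l=V_l^\dagger ZV_l$ and $A_{l,i}=W_i^\dagger A_lW_i$. The cost bound holds because $\LN^5\le Q/k$.

Divide the sphere into at most $Ce^{46k}$ cells of diameter at most $e^{-23k}$. Cell $p$ has area $\mu_p$, and we assign to it the operator $E_p=d\int_p|x\rangle\langle x|$. Define
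\begin{equation}
F^{ll'}_{pp'}=d^{-1}\tr(E_pA_lE_{p'}A_{l'})-\delta_{ll'}\mu_p\mu_{p'} .
\end{equation}
For Haar-random $V_l$ we have $\E A_l=0$ and $\E[A_lEA_l]=(d\tr E-E)/(d^2-1)$. The mean of $F$ is therefore $O(d^{-2})$.

Equation~(\ref{cas}) gives the Poincar\'e inequality ${\rm Var}\,F\le\E|\nabla F|^2/(d-1)$ for phase-invariant functions on $U(d)$, and it tensorizes over the $V_l$. Here $|\nabla F|^2\le C/d$, so $\E|F|^2\le C/d^2$. Lemma~1 transfers this polynomial estimate to our $V_l$. We can thus fix them so that
\begin{equation}
\sum_{l,l',p,p'}|F^{ll'}_{pp'}|\le Cn^2e^{92k}/d\le e^{-k}.
\label{cells}
\end{equation}

The operator $G=W_iW_{i'}^\dagger$ has symbol $y=e^{-i(\theta_i-\theta_{i'})}$ with error $2e^{-k}$. Let $y_p$ be the value of $y$ at a point of cell $p$, and put $\hat G=\sum_py_pE_p$. Then $\|\hat G\|\le1$. Also $G-\hat G=d\int|e_x\rangle\langle x|$, where $e_x=(G-y_p)|x\rangle$ on cell $p$ has norm at most $4e^{-k}$.

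The coherent-state transform is an isometry, so $\|G-\hat G\|_\HS^2\le d\int\|e_x\|^2\le16de^{-2k}$. Together with Eq.~(\ref{cells}), this yields
\begin{equation}
\langle A_{l,i},A_{l',i'}\rangle=d^{-1}\tr(G^\dagger A_lGA_{l'})=\delta_{ll'}\left|\int y\right|^2+O(e^{-k}),
\end{equation}
uniformly in all indices. Since $|\int y|\le1$ and $qe^{-k}=o(1)$, Eq.~(\ref{orth}) gives Eq.~(\ref{dict}). This proves Lemma~4.

\subsection{Gain of one block}

\noindent\textbf{Lemma 5.} \emph{Let $M$ be traceless and Hermitian with $\|M\|_\HS=1$, and let $\rho$ be a density matrix. There is a Hermitian $A$ such that}
\begin{equation}
\|A\|\le\sqrt n,\qquad \tr(\rho A^2)\le1,\qquad \tr(MA)\ge g:=\sqrt{\frac{nq}{48d}} .
\label{block}
\end{equation}
\emph{For $|a|\sqrt n\le1$, the unitary $e^{-iaA}$ is within $(|a|\sqrt n)^3$ of a sequence of cost at most $CnQ/k$.}
\medskip

Draw $V$ from Lemma~1 with $t=4q$. Its cost is at most $C\LN^{29}\le CnQ/k$. Define
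\begin{equation}
\xi_{l,i}=\sqrt d\,\tr(MV^\dagger A_{l,i}V).
\end{equation}
All averages below are of polynomials of degree at most $4q$ in $V$ and in $\bar V$, whose coefficients have total modulus at most $(Cd^3)^{4q}$. By Lemma~1 we may compute them with Haar measure, up to an error $d^{-60q}$.

(1) \textsl{Nearly Gaussian moments.} -- We use the approximate orthogonality of permutation operators~\cite{Harrow}. For $t\le4q$, the average of $(VMV^\dagger)^{\otimes t}$ is the orthogonal projection of $M^{\otimes t}$ onto the span of the permutations $P_\sigma$. Their Gram matrix is $d^t(1+\mathcal E)$, where $\mathcal E$ has non-negative entries and row sums $\prod_{h<t}(1+h/d)-1\le t^2/d$.

Let $\tr_\sigma M=\tr(P_\sigma M^{\otimes t})$. This is a product of traces of powers of $M$, so $|\tr_\sigma M|\le1$. Inverting the Gram matrix by its Neumann series gives
\begin{equation}
\E\,(VMV^\dagger)^{\otimes t}=d^{-t}\sum_\sigma\left[\tr_\sigma M+O(t^2/d)\right]P_\sigma .
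\label{wg}
\end{equation}
The same formula holds with $\rho$ in place of $M$.

Insert Eq.~(\ref{wg}) into a product of $t$ variables $\xi$. A permutation with a fixed point contributes nothing, because the $A_{l,i}$ are traceless. A two-cycle contributes a factor $\langle A_{l,i},A_{l',i'}\rangle$. A cycle of length $h\ge3$ contributes at most $2^hd^{1-h/2}$, and there are at most $t^h$ such cycles. The total weight of all nonempty families of long cycles is therefore at most
\begin{equation}
\exp\Big[\sum_{h\ge3}(2t)^hd^{1-h/2}\Big]-1=O(t^3/\sqrt d)=o(1).
\end{equation}
For a pairing, $\tr_\sigma M=1$.

Put $m_q=(2q-1)!!$. Suppose that, after removal of the long cycles, $u\le2q$ copies of $A_{l,i}$ and $u'\le2q$ copies of $A_{l,i'}$ remain. Let $\beta=|\langle A_{l,i},A_{l,i'}\rangle|$. Sorting their pairings by the number $h$ of mixed pairs gives the total weight
\begin{equation}
\sum_h\frac{u!}{(u-h)!!}\,\frac{u'!}{(u'-h)!!}\,\frac{\beta^h}{h!}\le m_q^2e^{2q\beta}.
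\end{equation}
Here $u-h$ and $u'-h$ are even, and we used $u!/(u-h)!!\le m_q(2q)^{h/2}$. For a single operator with at most $2q$ copies, the weight is at most $m_q$. Consequently
\begin{equation}
\E\,\xi_{l,i}^{2q}=[1+o(1)]\,m_q,\qquad
\E\,\xi_{l,i}^{2q}\xi_{l,i'}^{2q}\le[1+o(1)]\,m_q^2e^{2q\beta}.
\end{equation}

By Eq.~(\ref{dict}), the variable $(\mathcal Nm_q)^{-1}\sum_i\xi_{l,i}^{2q}$ has mean $1+o(1)$ and variance $o(1)$. It is at least $1/2$ with probability $1-o(1)$. In that case some $i=i_l$ satisfies
\begin{equation}
\xi_{l,i_l}^2\ge(m_q/2)^{1/q}\ge q/6 .
\label{large}
\end{equation}
By Markov's inequality, with probability $1-o(1)$ this happens for at least $n'=\lceil n/2\rceil$ values of $l$.

(2) \textsl{Small cross terms.} -- For two dictionary elements $A'$ and $A''$, put
\begin{equation}
O=\tfrac12(A'A''+A''A')-\langle A',A''\rangle .
\end{equation}
This operator is traceless and Hermitian, with $\|O\|\le6$. A permutation without fixed points has at most $t/2$ cycles. With $t=4q$, Eq.~(\ref{wg}) therefore gives $\E[\tr(\rho V^\dagger OV)]^t\le3(6t/\sqrt d)^t$. So $|\tr(\rho V^\dagger OV)|>1/n$ has probability at most $e^{-10q}$. There are only $n^2\mathcal N^2\le4n^2e^{6q}$ pairs. With probability $1-o(1)$, the bound $1/n$ holds for all of them.

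(3) \textsl{Selection.} -- Fix a $V$ for which the conclusions of steps (1) and (2) both hold. Summing over $n'$ values of $l$ that satisfy Eq.~(\ref{large}), set
\begin{equation}
A=\frac1{2\sqrt{n'}}\,V^\dagger\Big(\sum_l{\rm sgn}(\xi_{l,i_l})\,A_{l,i_l}\Big)V .
\end{equation}
The norms of the summands add up to at most $\sqrt n$. Equation~(\ref{large}) gives $\tr(MA)\ge g$. Step (2) and Eq.~(\ref{dict}) give $\tr(\rho A^2)\le(2+Cne^{-k})/4\le1$.

To implement $e^{-iaA}$, apply $V$, then the symmetric Trotter product of the summands, then $V^\dagger$. The product contains $2n'$ conjugated rotations, so the whole cost is $CnQ/k$. It agrees with the exponential through second order in $a$. The two Taylor remainders add up to at most $(|a|\sqrt n)^3$. This proves Lemma~5.

\subsection{Descent to the target}

\noindent Let $X$ now denote the current frame, and put $\Pi=XX^\dagger$. We measure its distance from the target by
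\begin{equation}
\mathcal D(X)=\min\{\|L\|_\HS:\ L=L^\dagger,\ e^{-iL}X=e^{i\alpha}Y\ \hbox{for some real }\alpha\}.
\end{equation}
This is the geodesic distance in the quotient of $U(d)$ by the unitaries that fix a frame up to a phase. Let $L$ be a minimizer. We need four properties.

\begin{itemize}
\item $\mathcal D\le\pi\sqrt{2r}$, because $X$ can be mapped to $Y$ within the span of their columns. The error in Eq.~(\ref{err}), with $U=1$, is at most $\mathcal D^2/r$, because $|\tr(\Pi e^{iL})|\ge r-\mathcal D^2/2$.

\item For every Hermitian $A'$,
\begin{equation}
\mathcal D(e^{-iA'}X)\le\|L-A'\|_\HS .
\label{contr}
\end{equation}
Indeed, by Duhamel's formula, the path $\exp[-i(A'+s(L-A'))]$, $0\le s\le1$, has length at most $\|L-A'\|_\HS$.

\item $\tr L=0$ and $(1-\Pi)L(1-\Pi)=0$. To see this, apply Eq.~(\ref{contr}) to the generators that fix $X$ up to a phase. It shows that $L$ is orthogonal to all of them.

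\item A unitary $W$ changes $\mathcal D$ by at most $C\sqrt r\,\|W-1\|$. In the quotient, a generator $E$ moves a frame with speed at most $\|E-(1-\Pi)E(1-\Pi)\|_\HS\le\sqrt{2r}\,\|E\|$.
\end{itemize}

Assume $\mathcal D>0$. Apply Lemma~5 with $M=L/\mathcal D$ and with a density matrix satisfying
\begin{equation}
\rho\ge\frac{\Pi}{2r}+\frac{(1-\Pi)L^2(1-\Pi)}{2\mathcal D^2}.
\end{equation}
One exists because the right side is positive semidefinite with trace at most one. Equation~(\ref{block}) then gives
\begin{equation}
\tr(LA)\ge g\mathcal D,\qquad\|A\Pi\|_\HS^2\le2r,\qquad\|A(1-\Pi)L\|_\HS^2\le2\mathcal D^2 .
\label{flat}
\end{equation}
Choose $a=g\mathcal D/(34r)$. Then $a\le g$, so $a\sqrt n=o(1)$.

Split $aA=h+v$, where $v=a(1-\Pi)A(1-\Pi)$. Since $vX=0$, we have $e^{-iaA}X=e^{-iaA}e^{iv}X$. The Baker-Campbell-Hausdorff formula gives
\begin{equation}
\|e^{-iaA}e^{iv}-e^{-i(h+h')}\|\le C(a\sqrt n)^3,\qquad h'=\tfrac i2[h,v].
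\label{bch}
\end{equation}
Now $\tr(Lh)=a\tr(LA)$ and $\|h'\|_\HS^2\le\|h\|_\HS^2\le4a^2r$. Also $hv=a^2\Pi A(1-\Pi)A(1-\Pi)$. By Eq.~(\ref{flat}),
\begin{equation}
|\tr(Lh')|\le|\tr(Lhv)|\le2a^2\sqrt r\,\mathcal D\le9a^2r .
\end{equation}
Therefore
\begin{equation}
\|L-h-h'\|_\HS^2\le\mathcal D^2-2ag\mathcal D+34a^2r=\mathcal D^2\Big(1-\frac{g^2}{34r}\Big).
\end{equation}

The errors in Eq.~(\ref{bch}) and in Lemma~5 change the distance by at most
\begin{equation}
C\sqrt r\,(a\sqrt n)^3\le Cn^{3/2}g\cdot\frac{g^2\mathcal D}{r}=o\Big(\frac{g^2\mathcal D}{r}\Big).
\end{equation}
With Eq.~(\ref{contr}), one block thus multiplies $\mathcal D$ by at most $1-g^2/(100r)$.

After $\lceil(50r/g^2)\ln(4\pi^2/\epsilon)\rceil$ blocks, the error is at most $\epsilon/2$. The total cost is at most
\begin{equation}
C\,\frac{rd\ln(1/\epsilon)}{nq}\cdot\frac{nQ}{k}=C\,\frac{rd\ln(1/\epsilon)}{k^3}.
\end{equation}
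The remaining $\epsilon/2$ allows for the approximation of this sequence by Eq.~(\ref{H}). Multiplying the cost by $2/(\chi j)$ proves part (a).

\section{Conclusions and perspectives}

\noindent We have shown that the junction behind the adiabatic NOON interferometer can realize any probe state and any readout basis. At fixed small error, a typical or worst-case state takes a time of order $1/(\chi\ln^3N)$, and a typical or worst-case unitary takes $N$ times as long. The protocol is a fixed pulse sequence that depends on the target and uses no measurements or auxiliary modes.

The theorem is asymptotic and concerns the closed two-mode model. Several questions remain.

\begin{itemize}
\item The constants $C$ and $N_0$ given by the proof are far too large for experiments. We have not determined the leading coefficient, nor the atom number at which the decrease with $N$ sets in.

\item The linear fields are unbounded, and the pulses are obtained by a probabilistic existence argument. It is open whether fields of order $\chi N$ attain the same time, and whether such pulses can be computed efficiently.

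\item The phase masks require rotation angles that are accurate to an inverse power of $N$. The optimal time in the presence of control noise or atom loss is not known, and neither is the optimal time for exact steering.
\end{itemize}

\end{document}
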